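\documentclass[11pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\odds}{odds}

\begin{document}
\title[A harmonic mean principle]{The outcome of competition between arbitrary reproduction mechanisms: a harmonic mean principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Individuals of several types produce random amounts of offspring, with a law that depends on the type, and every generation is culled back to size $N$. Gillespie found by a diffusion approximation that selection then acts on the mean fecundity minus its variance divided by $N$. We show that for general laws, which need not have a variance or a mean, it acts on the harmonic mean of the total fecundity of $N$ individuals. Our only assumption is that the reciprocal of this total has coefficient of variation at most one. For every $N$ and any number of types, we bound from below, with universal constants, the fixation probability of the type with the largest harmonic mean. The bound applies once the advantage exceeds a constant times the square of the pair coalescence probability, and this square is optimal. For two types, we prove that the scaling limits of the model are the $\Lambda$-asymmetric frequency processes of Caballero, Gonz\'alez Casanova and P\'erez, give necessary and sufficient conditions for convergence, and show that the fixation probabilities converge. We also determine exactly which types can win, critical cases included, and extend Gillespie's fixation formula to heavy tails.
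\end{abstract}

\maketitle

{\small {\it AMS 2020 subject classifications}: 92D15, 60J90, 60J80, 60F17}

\section{Introduction}

When two kinds of individuals reproduce in very different ways and compete for a fixed number of places, it is not clear which of them is fitter. One may leave about the same number of offspring every season, while the other usually leaves few and occasionally fills a large part of the habitat. In this paper we attach a single number to each reproduction mechanism and prove that it decides which type is favoured.

We work with Gillespie's model \cite{G74}. There are $N$ individuals, each of one of $K$ types. In every generation each individual of type $i$ independently draws a fecundity from a law $\mu_i$ on $(0,\infty)$. The $N$ members of the next generation choose their parents independently, with probabilities proportional to the fecundities, and inherit their types. Eventually one type fixes. For independent fecundities $\xi_1,\dots,\xi_N$ with law $\mu_i$ and sum $S$, put
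\begin{equation}\label{def}
w_i=\frac{1}{\E[N/S]},\qquad \Lambda^N_i(du)=Nu^2\,\p(\xi_1/S\in du),\qquad c=\max_i\Lambda_i^N([0,1]).
\end{equation}
Thus $w_i$ is the \emph{harmonic mean} of the average fecundity $S/N$ of a pure population of type $i$. The mass of $\Lambda_i^N$ is the probability that two individuals of that population have the same parent, so $1/N\le c\le1$.

Our main result is the following \textbf{harmonic mean principle}. Suppose that $\E[S^{-2}]\le2\E[S^{-1}]^2<\infty$ for each type, and let $\sigma=\min_{j\neq1}\log(w_1/w_j)$. There is a universal constant $C_*$ such that, if $\sigma\ge C_*c^2$, the initial frequency $x$ and the fixation probability $\pi$ of type $1$ satisfy
\[
\frac{\pi}{1-\pi}\ \ge\ \Big(1+\frac{\sigma\wedge1}{C_*\,c}\Big)\frac{x}{1-x}.
\]
No limit is taken, and the laws are not required to be ordered, to have regularly varying tails, or to have any positive moment. Selection becomes comparable to genetic drift when $\sigma$ is of order $c$. For small $c$, the window of width $c^2$ left undecided is therefore negligible, and we show that it cannot be narrowed.

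The question goes back to Gillespie \cite{G74,G77}. For means close to one and finite variances, he derived a diffusion in which fitness is the mean minus the variance divided by $N$. His criterion has been developed within the diffusion approximation, for instance in \cite{SP,Taylor,TS}. Exact one-generation identities were given by Grafen \cite{Grafen} and Rice \cite{Rice}. In Rice's identity the harmonic mean of the average fitness of the mixed population occurs as a normalizing factor. These identities depend on the composition of the population and do not rank the mechanisms.

With large families the diffusion approximation fails. For neutral populations the limits are described by the $\Lambda$-coalescents \cite{Pitman,Sagitov}, which were obtained from culled branching models by Schweinsberg \cite{Schw} and by Huillet and M\"ohle \cite{HM}. When the types share one measure $\Lambda$ and differ by a selection coefficient, the threshold beyond which the weaker type is certain to lose was found in \cite{DEP,Foucart,Griffiths}; see also \cite{BP}, and \cite{CHV} for general selection. Asymptotic fixation probabilities for a shared reproduction mechanism are obtained in \cite{BGPW,BBDP}.

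Caballero, Gonz\'alez Casanova and P\'erez \cite{CGP} introduced a continuous model for two unrelated mechanisms. They culled a pair of continuous-state branching (CB) processes and obtained the $\Lambda$-asymmetric frequency process ($\Lambda$-AFP), which was extended in \cite{NP}. They conjectured that it is a limit of culled individual-based models, and raised the problem of its fixation probabilities. Their moment dual exists only when certain rates are nonnegative. Building on \cite{EGT}, Gonz\'alez Casanova, Kurt and P\'erez \cite{GKP} treated two finite and stochastically ordered reproduction measures, for which they gave a Moran approximation and a recursion for the fixation probability. They ask what selective advantage should mean for strategies as different as those of a cod and a rabbit. The principle above answers this question for Gillespie's model.

Our results, and the plan of the paper, are as follows.
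\begin{itemize}
\item[(1)] Section \ref{pure} contains estimates for a pure population that are uniform in the fecundity law.
\item[(2)] In Section \ref{hmp} we prove the harmonic mean principle (Theorem \ref{main}) and the optimality of the margin $c^2$. We also treat subdivided populations.
\item[(3)] In Section \ref{limits} we classify the continuous-time limits for two types when $c\to0$ (Theorem \ref{univ}). They are exactly the $\Lambda$-AFPs without immigration, provided that one family is allowed to replace the whole population. This supplies the individual-based model conjectured in \cite{CGP}, in the absence of immigration.
\item[(4)] In Section \ref{outcome} we give, for any number of types, an explicit necessary and sufficient condition for a type to keep a chance of winning. We also prove that the fixation probabilities converge (Theorem \ref{win} and Corollary \ref{inv}).
\item[(5)] In Section \ref{example} we obtain closed formulas, valid down to a single mutant, for fecundities with power tails. Section \ref{bio} interprets the results.
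\end{itemize}
The proofs do not use duality. They rest on the formula $1/S=\int_0^\infty e^{-\lambda S}d\lambda$, a standard tool for neutral models \cite{HM}, which we combine with Jensen's inequality and with fractional linear test functions.

\section{Notation and prerequisites}

\subsection{The culled population}
Let $N,K\ge2$. Write $\Delta$ for the simplex of probability vectors in $\R^K$, $e_1,\dots,e_K$ for its vertices, and $|\Lambda|$ for the mass of a measure $\Lambda$. The type frequencies form a Markov chain $(R^N(n))_{n\ge0}$ in $\Delta$. In one step from the state $r$, we denote by $S_i$ the total fecundity of the $Nr_i$ individuals of type $i$, by $P_i=S_i/\sum_jS_j$ their share of the pool, and by $R'$ the next state. Given $P$, the vector $NR'$ is multinomial with parameters $N$ and $P$. The chain is a.s.\ absorbed at a vertex, and $\pi_i^N(r)$ is the probability that this vertex is $e_i$. The next assumption is in force throughout.

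\begin{assumption}\label{H}
For each type, the sum $S$ in \eqref{def} satisfies $\E[S^{-2}]\le2\,\E[S^{-1}]^2<\infty$.
\end{assumption}

Some condition of this kind is needed. Otherwise $w_i$ could be made arbitrarily small by changing $\mu_i$ on an event too rare to affect the dynamics. The assumption holds for large $N$ if $\mu_i$ is a fixed law with finite mean $m_i$ and $\E[\xi_1^{-\theta}]<\infty$ for some $\theta>0$. Indeed, $N/S\to1/m_i$ a.s., and the inequality of arithmetic and geometric means gives $\E[(N/S)^3]\le\E[\xi_1^{-\theta}]^{3/\theta}$ for $N\ge3/\theta$. In this case $w_i\to m_i$ and $|\Lambda_i^N|\le\E[\max_l\xi_l/S]\to0$.

\subsection{$\Lambda$-asymmetric frequency processes}
Let $s_1,\dots,s_K\in\R$ and let $\Lambda_1,\dots,\Lambda_K$ be finite measures on $[0,1]$. For $f\in\mathcal C^2(\Delta)$ put
\[
\cL f(r)=\sum_{j}r_j\Big[s_j(e_j-r)\cdot\nabla f(r)+\int_{[0,1]}\frac{f(r+u(e_j-r))-f(r)-u(e_j-r)\cdot\nabla f(r)}{u^2}\,\Lambda_j(du)\Big].
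\]
Here and below, integrands are defined at $u=0$ and $u=1$ by their limits. Only the differences $s_i-s_j$ matter. A \emph{solution} is a c\`adl\`ag solution in $\Delta$ of the martingale problem for $\cL$. By \cite[Theorem 2.3]{Kurtz}, this is the same as a weak solution of
\begin{equation}\label{sde}
\begin{split}
dR(t)&=\sum_k(e_k-R(t-))\,dY_k(t),\\
dY_k(t)&=s_kR_k(t)\,dt+\sqrt{\Lambda_k(\{0\})R_k(t)}\,dB_k(t)+\int_{(0,1]^2}u1_{\{v\le R_k(t-)\}}\tilde N_k(dt,du,dv).
\end{split}
\end{equation}
The $B_k$ are Brownian motions and the $\tilde N_k$ are compensated Poisson measures with intensities $dt\,u^{-2}\Lambda_k(du)\,dv$, all independent. Since $e^{-Ct}R_k(t)$ is a nonnegative supermartingale for large $C$, the vertices are absorbing.

Let $K=2$, and take CB processes with branching mechanisms $\psi^{(i)}$, quadratic coefficients $c^{(i)}$ and L\'evy measures $m^{(i)}$. By \cite[Proposition 4.2]{CGP}, culling them at size $z$ gives the generator $\cL$ with
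\begin{equation}\label{dict}
\Lambda_i=\frac{2c^{(i)}}{z}\delta_0+zu^2\,\mathbf T^{(z)}(m^{(i)}),\qquad s_i=-z^2\int_0^\infty e^{-z\lambda}\psi^{(i)}(\lambda)\,d\lambda,
\end{equation}
where $\mathbf T^{(z)}$ takes the image under $y\mapsto y/(y+z)$. All parameters with $\Lambda_i(\{1\})=0$ arise in this way. The equation for $R_1$, written with one Brownian motion, then has a pathwise unique strong solution \cite[Proposition 4.1]{CGP}. An atom at $1$ changes $s_i$ by a constant and adds Poisson points at a finite rate, each of which either does nothing or sends $R$ to a vertex. This preserves pathwise uniqueness. Hence for $K=2$ the solution is unique in law for all parameters, and we call it the $\Lambda$-AFP. For $K\ge3$ we do not prove uniqueness; our statements hold for every solution.

For $\lambda>0$ and $u\in[0,1]$ define
\begin{equation}\label{k}
k_\lambda(u)=\frac{e^{-\lambda u/(1-u)}-1+\lambda u}{u^2},\qquad \psi_i(\lambda)=-s_i\lambda+\int k_\lambda\,d\Lambda_i .
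\end{equation}
The function $k$ is jointly continuous, $k_\lambda(0)=\lambda^2/2-\lambda$, $|k_\lambda(u)|\le C(1+\lambda^2)$, and $\int_0^\infty k_\lambda(u)e^{-\lambda}d\lambda=0$. Our test functions are
\[
g_{i,\mathbf a}(r)=\frac{a_ir_i}{\mathbf a\cdot r}\quad(\mathbf a\in(0,\infty)^K),\qquad g_a(x)=\frac{ax}{ax+1-x}\quad(a>0).
\]
With $\odds(x)=x/(1-x)$ we have $\odds(g_a(x))=a\odds(x)$.

\begin{lemma}\label{Lg}
With $q=\mathbf a\cdot r$,
\[
\cL g_{i,\mathbf a}(r)=r_i\sum_jr_j\int_0^\infty\big[a_i\psi_j(a_j\lambda)-a_j\psi_i(a_i\lambda)\big]e^{-q\lambda}d\lambda .
\]
\end{lemma}
\begin{proof}
Let $g=g_{i,\mathbf a}$ and $y=u/(1-u)$. As $g$ is homogeneous of degree zero, $g(r+u(e_j-r))=g(r+ye_j)$ and $(e_j-r)\cdot\nabla g=\partial_jg$. Put
\[
\kappa_j=\frac1{q+a_jy}-\frac1q+\frac{a_ju}{q^2}=u^2\int_0^\infty k_{a_j\lambda}(u)e^{-q\lambda}d\lambda .
\]
Then $g(r+ye_j)-g(r)-u\partial_jg(r)=a_ir_i\kappa_j-1_{\{i=j\}}q\kappa_i$. Integrating against $r_ju^{-2}\Lambda_j(du)$ and summing over $j$ gives the terms that involve the measures. The remaining terms equal $r_i\sum_jr_ja_ia_j(s_i-s_j)/q^2$ on both sides.
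\end{proof}

\section{The total fecundity of a pure population}\label{pure}
In this section and the next, $C$ and the constants in $O(\cdot)$ are universal. Fix a type and divide its fecundities by $Nw$, so that $\E[1/S]=1$. Put
\[
\varphi(\lambda)=-\log\E[e^{-\lambda S}],\qquad U=\frac{\xi_1}{1+\xi_1},\qquad \tilde\Lambda(du)=Nu^2\,\p(U\in du).
\]
The function $\varphi$ is concave and increases continuously from $0$ to $\infty$.

\begin{proposition}\label{est}
For all $\lambda>0$ and $M\ge0$ the following hold.
\begin{itemize}
\item[(i)] $\varphi(\lambda)\le\frac45+20\lambda$, \ $\int_0^\infty e^{-\varphi}=1$, \ and \ $\int_M^\infty e^{-3\varphi/4}\le Ce^{-\varphi(M)/8}$.
\item[(ii)] $|\tilde\Lambda|\le Cc$, \ $|\varphi(\lambda)-\lambda|\le Cc(1+\lambda^2)$, \ $\int_0^1|\varphi'-1|\le Cc$, \ and \ $|\varphi'(\lambda)-1|\le Cc\lambda$ if $\lambda\ge1$.
\item[(iii)] $\int_0^\infty(\varphi(t)-t)e^{-t}dt=O(c^2)$, \ $N\E[U]=1-1/N+O(c^2)$, \ and
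\[
\varphi(\lambda)=\lambda-\int k_\lambda\,d\tilde\Lambda+\frac{k_\lambda(0)}N+O\big(c^2(1+\lambda^3)\big).
\]
\end{itemize}
\end{proposition}
\begin{proof}
(i) The Paley--Zygmund inequality for $1/S$ gives $\p(S\le20)\ge(19/20)^2/2>e^{-4/5}$, which yields the first bound. Next, $\int e^{-\varphi}=\E[1/S]=1$. Finally $e^{-\varphi(\lambda)}\le\E[(\lambda S)^{-2}]\le2/\lambda^2$, so $\int_0^\infty e^{-5\varphi/8}\le C$, and the last bound follows.

(ii) Let $L=e^{-\varphi/N}$ be the Laplace transform of $\xi_1$. By (i),
\[
c\ge N\E[\xi_1^2/S^2]=N\int_0^\infty\lambda L''L^{N-1}d\lambda\ge e^{-21}N\int_0^1\lambda L''d\lambda\ge\tfrac12e^{-22}N\E[(\xi_1\wedge1)^2].
\]
So $|\tilde\Lambda|\le Cc$. With $b=N\E[U]$, the definition \eqref{k} gives the identity
\begin{equation}\label{ident}
N\big(1-e^{-\varphi(\lambda)/N}\big)=b\lambda-\int k_\lambda\,d\tilde\Lambda .
\end{equation}
Its left side differs from $\varphi$ by at most $\varphi^2/(2N)$, and $1/N\le c$. Hence $\varphi(\lambda)=b\lambda+O(c(1+\lambda^2))$ and $b\le C$.

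To prove that $b=1+O(c)$ we may therefore assume that $c$ is small. From $4e^{-\varphi(4)}\le\int e^{-\varphi}=1$ we then get $b\ge1/4$. Split $\int e^{-\varphi}$ at $M=c^{-1/2}$. On $[0,M]$ we have $e^{-\varphi}=e^{-b\lambda}(1+O(c(1+\lambda^2)))$, and the rest of the integral is $O(c)$ by (i). So $1=1/b+O(c)$, as required.

For $\lambda\ge1$, the bound on $\varphi'$ follows from $(\varphi(2\lambda)-\varphi(\lambda))/\lambda\le\varphi'(\lambda)\le\varphi(\lambda)/\lambda$. On $[0,1]$ we use $\varphi'\ge\varphi'(1)\ge1-Cc$ and $\int_0^1\varphi'\le1+Cc$.

(iii) Let $\delta(\lambda)=\varphi(\lambda)-\lambda$ and $M=c^{-1/2}$. By (ii), $\delta$ is bounded on $[0,M]$. Together with (i), this gives
\begin{equation}\label{cut}
e^{-\delta}=1-\delta+O(c^2(1+\lambda^4))\ \text{ on }[0,M],\qquad Me^{-\varphi(M)}+\int_M^\infty e^{-3\varphi/4}=O(c^2).
\end{equation}
Hence $1=\int e^{-\varphi}=1-\int\delta e^{-\lambda}d\lambda+O(c^2)$, which is the first claim. The left side of \eqref{ident} equals $\varphi-\varphi^2/(2N)+O(\varphi^3/N^2)$. Therefore
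\[
\delta(\lambda)=(b-1)\lambda+\frac{\lambda^2}{2N}-\int k_\lambda\,d\tilde\Lambda+O\big(c^2(1+\lambda^3)\big).
\]
Integration against $e^{-\lambda}$ gives $b-1+1/N=O(c^2)$. Substituting this value of $b$ gives the last claim.
\end{proof}

\begin{lemma}\label{same}
Along any sequence of models with $c\to0$, we have $\int f\,d\Lambda^N=\int f\,d\tilde\Lambda+o(c)$ for each type and each continuous $f$ on $[0,1]$.
\end{lemma}
\begin{proof}
Let $V=\xi_1/S$ and $S'=S-\xi_1$. The variable $S'$ is independent of $U$, and $S'\to1$ in probability because its Laplace exponent $(1-1/N)\varphi$ tends to the identity. By exchangeability, with $M=c^{-1/2}$,
\[
N\E[V^2;S<1/2]\le\p(S<1/2)\le e^{M/2-\varphi(M)}=o(c).
\]
On $\{S\ge1/2\}$ we have $V\le3U$ and $|V/U-1|\le2|S'-1|$. So
\[
\big|V^2f(V)1_{\{S\ge1/2\}}-U^2f(U)\big|\le U^2\,\omega(|S'-1|)
\]
for a bounded function $\omega$, depending only on $f$, that tends to $0$ at $0$. Take expectations, and use the independence and $N\E[U^2]\le Cc$.
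\end{proof}

\section{The harmonic mean principle}\label{hmp}
Recall that $\sigma=\min_{j\ne1}\log(w_1/w_j)$, and put $\bar\sigma=\sigma\wedge1$.

\begin{theorem}\label{main}
There is a constant $C_*$, independent of $N$, $K$ and the fecundity laws, with the following property. If $\sigma\ge C_*c^2$, then the frequency of type $1$ is a submartingale, and for every initial state $r$ with $0<r_1<1$,
\[
\odds\big(\pi_1^N(r)\big)\ge\Big(1+\frac{\bar\sigma}{C_*c}\Big)\odds(r_1).
\]
\end{theorem}

We first prove two estimates for a single generation.

\begin{lemma}\label{drift}
If $C_*$ is large enough and $\sigma\ge C_*c^2$, then $\E_r[R_1']=\E_r[P_1]\ge r_1+\frac{\bar\sigma}{40}r_1(1-r_1)$.
\end{lemma}
\begin{proof}
Multiply all fecundities by a common constant so that $Nw_1=1$. Let $\varphi_j$ be the function of Section \ref{pure} for type $j$. Then $S_j$ has Laplace exponent $r_j\Phi_j$, where $\Phi_j(\lambda)=\varphi_j(\lambda w_j/w_1)$. Let $T$ be a random variable with $\p(T>\lambda)=e^{-\Phi_1(\lambda)}$. Then $\E[T]=1$, and $\Phi_1(T)$ is a standard exponential variable. Hence
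\begin{equation}\label{jensen}
\begin{split}
\E_r[P_1]&=\int_0^\infty r_1\Phi_1'(\lambda)e^{-\sum_jr_j\Phi_j(\lambda)}d\lambda
=r_1\E\Big[\exp\Big(\sum_{j\ne1}r_j(\Phi_1-\Phi_j)(T)\Big)\Big]\\
&\ge r_1\Big(1+\sum_{j\ne1}r_j\big(1-\E[\Phi_j(T)]\big)\Big).
\end{split}
\end{equation}
It suffices to show that $\E[\varphi_j(e^{-\sigma}T)]\le1-\bar\sigma/40$ for $j\ne1$. If $\sigma\ge6$, the left side is at most $4/5+20e^{-6}<9/10$ by Proposition \ref{est}(i). So let $\sigma<6$. Then $c^2\le6\bar\sigma/C_*$, and in particular $c$ is small.

Put $D=\varphi_j-\varphi_1$ and $M=c^{-1/2}$, so that $\E[\varphi_j(T)]-1=\int D\varphi_1'e^{-\varphi_1}$. Since $|D|\le C(1+\lambda)$, the part of this integral beyond $M$ is $O(\E[1+T;T>M])$, which is $O(c^2)$ by \eqref{cut}. On $[0,M]$ we have $|D|\le Cc(1+\lambda^2)$ and
\[
\varphi_1'e^{-\varphi_1}=e^{-\lambda}\big(1+O(|\varphi_1'-1|+c(1+\lambda^2))\big).
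\]
By parts (ii) and (iii) of Proposition \ref{est},
\[
\E[\varphi_j(T)]-1=\int_0^\infty De^{-\lambda}d\lambda+O(c^2)=O(c^2).
\]
The term of order $c$ has cancelled because each type was normalized by its harmonic mean. By concavity, for small $c$,
\[
\E[\varphi_j(T)-\varphi_j(e^{-\sigma}T)]\ge(1-e^{-\sigma})\,\varphi_j'(2)\,\p(1\le T\le2)\ge\bar\sigma/20 .
\]
So $\E[\varphi_j(e^{-\sigma}T)]\le1+Cc^2-\bar\sigma/20\le1-\bar\sigma/40$ if $C_*$ is large.
\end{proof}

The second estimate is proved in Appendix \ref{AppA}.

\begin{lemma}\label{oddslem}
There is a universal $C_1\ge1$ such that, if $\sigma\ge0$, $a\ge1$, $C_1ca\le1/2$ and $0<r_1<1$, then
\[
\odds\big(\E_r[g_a(R_1')]\big)\ge(1-C_1ca)\,e^{\bar\sigma}\odds\big(g_a(r_1)\big).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{main}}
Lemma \ref{drift} gives the submartingale property. Write $x=r_1$. If $f(0)=0$, $f(1)=1$ and $f(R_1^N)$ is a submartingale, then $\pi_1^N(r)\ge f(x)$. Note also that
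\begin{equation}\label{simple}
\odds\big(x+\kappa x(1-x)\big)\ge(1+\kappa)\odds(x),\qquad0\le\kappa\le1.
\end{equation}

(i) Suppose that $\bar\sigma\ge4C_1c$, and take $a=\bar\sigma/(2C_1c)\ge2$. As $(1-\bar\sigma/2)e^{\bar\sigma}\ge1$, Lemma \ref{oddslem} shows that $g_a(R_1^N)$ is a submartingale. So the odds are multiplied by at least $a\ge1+\bar\sigma/(4C_1c)$.

(ii) Suppose that $\bar\sigma<4C_1c\le1$. Lemma \ref{oddslem} with $a=2$ gives
\[
\E_r[g_2(R_1')]-g_2(x)\ge-4C_1c\,g_2(x)(1-g_2(x))\ge-8C_1c\,x(1-x).
\]
Let $t=\bar\sigma/(640C_1c)<1/2$ and $f(x)=(1-t)x+tg_2(x)$. By this bound and Lemma \ref{drift}, $f(R_1^N)$ is a submartingale. Since $f(x)\ge x+\frac t2x(1-x)$, we conclude with \eqref{simple}.

(iii) Suppose that $4C_1c>1$. Then $\pi_1^N(r)\ge\E_r[R_1']$, and \eqref{simple} applies with $\kappa=\bar\sigma/40\ge\bar\sigma/(160C_1c)$.

In each case the assertion follows after enlarging $C_*$. \qed

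\begin{remark}
The margin $c^2$ is optimal. Let $\mu_2$ be exponential with mean $1/(N-1)$, and let $\mu_1$ be the gamma law with shape $2$ and scale $\rho/(2N-1)$, where $\rho=1+1/(8N^2)$. Then $w_1/w_2=\rho$ and $c=2/(N+1)$, so $\sigma\sim c^2/32$. Apply \eqref{jensen} with the two types exchanged. Now $T=(N-1)(e^{Z/N}-1)$ with $Z$ standard exponential. With $p=(N-1)/(2N-1)$, concavity and a Taylor expansion give
\[
\rho^{-1}\E[\Phi_1(T)]\le2N\,\E\big[\log(1-p+pe^{Z/N})\big]=2p+\frac{2p(1-p)}{N}+O(N^{-3})=1-\frac1{4N^2}+O(N^{-3}).
\]
So $\E[\Phi_1(T)]<1$ for large $N$. Hence $\pi_1^N(r)<r_1$ whenever $0<r_1<1$, although $w_1>w_2$.
\end{remark}

\subsection{Subdivided populations}
Consider finitely many demes of size $N$ and a doubly stochastic matrix $m$. In each generation every deme $v$ forms its pool $P^v$ as before. The $N$ new individuals of deme $v$ are then drawn independently from $q^v=\sum_{v'}m(v,v')P^{v'}$. The numbers $w_i$ and $c$ are still computed with the deme size $N$.

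\begin{corollary}\label{demes}
If $\sigma\ge C_*c^2$, the probability that type $1$ is ever lost is at most $\exp\big(-\frac{\bar\sigma}{80}\sum_vr_1^v\big)$, where $r_1^v$ is its initial frequency in deme $v$.
\end{corollary}
\begin{proof}
Let $\kappa=\bar\sigma/80$. Given the vectors $q^v$, the next pools are independent. For one deme write $q=q_1^v$. Sampling gives $\E[R_1(1-R_1)]\ge q(1-q)/2$, so $\E[P_1]\ge q+\kappa q(1-q)$ by Lemma \ref{drift}. The function $f(q)=(1-e^{-\kappa q})/(1-e^{-\kappa})$ has $f''\ge-2\kappa$, so $f(q)\le q+\kappa q(1-q)$. By convexity,
\[
\E[e^{-\kappa P_1}]\le1-(1-e^{-\kappa})\E[P_1]\le e^{-\kappa q}.
\]
Migration preserves the sum over the demes. Hence $\exp(-\kappa\sum_vP_1^v)$ is a supermartingale, and by the same bound its initial mean is at most $\exp(-\kappa\sum_vr_1^v)$. It equals $1$ once type $1$ is lost.
\end{proof}

\section{Scaling limits of culled populations}\label{limits}
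From now on $K$ is fixed and we consider a sequence of models with $N\to\infty$, possibly along a subsequence. The fecundity laws may depend on $N$, and constants may depend on the sequence. Let $\eps=\eps_N\to0$ and $X^N(t)=R^N(\lfloor t/\eps\rfloor)$. The relevant condition is
\begin{equation}\label{C}
\eps^{-1}\Lambda_i^N\to\Lambda_i\ \text{ weakly on }[0,1],\qquad \eps^{-1}\log(w_i/w_j)\to s_i-s_j,\qquad\text{for all }i,j.
\end{equation}

\begin{theorem}\label{univ}
\begin{itemize}
\item[(i)] If \eqref{C} holds and $R^N(0)\to r$, then $(X^N)$ is tight in $\mathbb D(\R_+,\Delta)$ and every limit point is a solution started at $r$. For $K=2$, $X^N$ converges weakly to the $\Lambda$-AFP.
\item[(ii)] For all real numbers $s_i$ and finite measures $\Lambda_i$ there is a sequence of models satisfying \eqref{C}.
\item[(iii)] Let $K=2$ and $c\to0$. If, for every $x\in(0,1)$, $X^N$ converges weakly when $R^N_1(0)=\lfloor Nx\rfloor/N$, then \eqref{C} holds for some parameters.
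\end{itemize}
\end{theorem}

Under \eqref{C} we have $1/N\le c=O(\eps)$. Choose the unit of fecundity so that $Nw_i=1+\eps s_i+o(\eps)$. Then $S_i$ has Laplace exponent $r_i\Phi_i$, where $\Phi_i(\lambda)=\varphi_i(Nw_i\lambda)$. The bounds on $\varphi$ in Proposition \ref{est}(ii) and in \eqref{cut} hold for $\Phi_i$, with $\eps$ in place of $c$. By Proposition \ref{est}(iii) and Lemma \ref{same}, for each $\lambda>0$,
\begin{equation}\label{expand}
\delta_i(\lambda):=\Phi_i(\lambda)-\lambda=-\eps\psi_i(\lambda)+k_\lambda(0)/N+o(\eps).
\end{equation}
The next result is derived from this in Appendix \ref{AppB}. The factor $r_i$ in the error will let us control a type that is down to a few individuals.

\begin{proposition}\label{gen}
Assume \eqref{C} and let $g=g_{i,\mathbf a}$. Uniformly in the state $r$,
\[
\E_r[g(R')]=g(r)+\eps\cL g(r)+o(\eps)\,r_i .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{univ}}
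(i) The span of the functions $g_{i,\mathbf a}$ contains $1/(\mathbf a\cdot r)=\sum_ig_{i,\mathbf a}(r)/a_i$. Differentiating in $\mathbf a$ at $(1,\dots,1)$ produces all monomials, so the functions $1/(\mathbf a\cdot r)$ span a dense subspace of $\mathcal C^2(\Delta)$. Apply Proposition \ref{gen} to the coordinates and to the uniformly convex function $\sum_i1/(1+r_i)$. This gives $|\E_r[R'-r]|+\E_r[|R'-r|^2]\le C\eps$, and tightness follows from Aldous' criterion. The generators converge uniformly on the span, so every limit point solves the martingale problem for these functions \cite[Section 4.8]{EK}. This suffices, because $\cL:\mathcal C^2(\Delta)\to\mathcal C(\Delta)$ is continuous.

(ii) Let $\eps=N^{-1/2}$, and let $\Lambda_i'$ be the image of $\Lambda_i$ under the nearest point map onto $[N^{-1/8},1-N^{-1/8}]$. Let the fecundity of type $i$ equal $u/(1-u)$ with probability $\eps N^{-1}u^{-2}\Lambda_i'(du)$, and $1/N$ otherwise. Then $S\ge1$ and $\p(S\ne1)\le N^{-1/4}|\Lambda_i|$. So Assumption \ref{H} holds for large $N$, $Nw_i\to1$ and $c\to0$. Since $1/N=o(\eps)$, we get $\eps^{-1}\tilde\Lambda_i\to\Lambda_i$. Lemma \ref{same} with $f=1$ shows that $c=O(\eps)$, and then it gives $\eps^{-1}\Lambda_i^N\to\Lambda_i$. Finally, multiply the fecundities of type $i$ by a constant so that $w_i=e^{\eps s_i}$. This does not change $\Lambda_i^N$.

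(iii) Let $\eta=c+|\log(w_1/w_2)|$. We claim that $\eta=O(\eps)$. Weak convergence in $\mathbb D$ implies that $X_1^N(t_N)\to x$ in probability whenever $t_N\to0$. Taking $t_N=\eps$ and using Lemma \ref{drift}, we see that $\eta\to0$. Suppose that $\eta/\eps\to\infty$ along a subsequence. By compactness, \eqref{C} holds along a further subsequence with $\eta$ in place of $\eps$, and with $|s_1-s_2|+\max_i|\Lambda_i|=1$. By (i), $(X^N(t\eps/\eta))_{t\ge0}$ converges to the corresponding $\Lambda$-AFP, which must then be constant. But the values of $\cL$ at $x$ on the functions $r_1$ and $(r_1-x)^2$ are
\begin{equation}\label{two}
x(1-x)(s_1-s_2)\qquad\text{and}\qquad x(1-x)\big[(1-x)|\Lambda_1|+x|\Lambda_2|\big],
\end{equation}
and they do not both vanish. This proves the claim.

The left sides in \eqref{C} are thus relatively compact. By (i), all their limit points define the same $\Lambda$-AFP, and hence the same operator $\cL$. Test functions that vanish near $x$ determine $\Lambda_1$ and $\Lambda_2$ on $(0,1]$, and \eqref{two} determines their masses and $s_1-s_2$. So there is only one limit point. \qed

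\section{The outcome of the competition}\label{outcome}
Call the parameters \emph{non-degenerate} if there is no pair $i\ne j$ with $s_i=s_j$ and $\Lambda_i=\Lambda_j=0$. Define
\[
\gamma_i=\int_{[0,1]}\frac{-\log(1-u)-u}{u^2}\,\Lambda_i(du),\qquad d_j=\int_{[0,1]}\frac{\Lambda_j(du)}{u},
\]
both in $[0,\infty]$. We say that type $i$ is \emph{viable} if
\begin{equation}\label{viable}
s_j-s_i<\gamma_i+d_j\qquad\text{for all }j\ne i .
\end{equation}

\begin{theorem}\label{win}
Let the parameters be non-degenerate, and let all coordinates of $r\in\Delta$ be positive.
\begin{itemize}
\item[(i)] Every solution started at $r$ converges a.s.\ to a vertex $R(\infty)$. Moreover, $\p(R(\infty)=e_i)>0$ if and only if type $i$ is viable.
\item[(ii)] Assume \eqref{C} and $R^N(0)=r^N\to r$. Along any subsequence on which $X^N$ converges weakly to $R$, we have $\pi_i^N(r^N)\to\p(R(\infty)=e_i)$. Consequently $\liminf\pi_i^N(r^N)>0$ if type $i$ is viable, and $\pi_i^N(r^N)\to0$ otherwise.
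\end{itemize}
\end{theorem}

When $\Lambda_i=\Lambda_j=\Lambda$, the right side of \eqref{viable} is $-\int\log(1-u)u^{-2}\Lambda(du)$, which is the threshold of \cite{Foucart,Griffiths}.

Convergence on bounded time intervals does not imply (ii), since the losing type may persist on a much longer time scale. The following lemma, proved in Appendix \ref{AppC}, shows that it is unlikely to come back.

\begin{lemma}\label{trap}
Assume \eqref{C} and let type $i$ be viable. There is a continuous $V:\Delta\to[0,\infty)$ with $V(e_i)=0$ such that $\pi_i^N\ge1-V$ for all large $N$.
\end{lemma}

\subsection{Proof of Theorem \ref{win}}
\emph{Step 1: convergence to a vertex.} Let $\bar s(r)=\sum_ks_kr_k$. Then
\[
\cL r_k=\sum_lr_kr_l(s_k-s_l),\qquad\cL\bar s=\sum_{k<l}r_kr_l(s_k-s_l)^2,\qquad \cL r_k^2\ge2r_k\cL r_k+|\Lambda_k|r_k(1-r_k)^2 .
\]
Since $\bar s$ and $r_k^2$ are bounded, we obtain in turn
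\begin{equation}\label{integr}
\E\int_0^\infty R_kR_l\,dt<\infty\ \text{ if }s_k\ne s_l,\qquad\E\int_0^\infty R_k(1-R_k)^2dt<\infty\ \text{ if }\Lambda_k\ne0 .
\end{equation}
In particular the drift of the bounded process $R_k$ has integrable total variation, so $R_k$ converges a.s. By \eqref{integr} and non-degeneracy, the limit cannot have two positive coordinates.

\emph{Step 2: a type that is not viable cannot win.} Suppose that $s_j-s_i\ge\gamma_i+d_j$ for some $j\neq i$. Then $\gamma_i$ and $d_j$ are finite. We bound $\log R_j$ from below, in the spirit of the comparison with L\'evy processes in \cite{CHV}. As $d_j<\infty$, in \eqref{sde} we have $Y_j(t)=(s_j-d_j)\int_0^tR_j+J(t)$ with $J$ nondecreasing. Therefore
\[
dR_j=R_j(t-)\,dH+dJ,\qquad H(t)=(s_j-d_j)t-\sum_kY_k(t).
\]
We work on the event $A=\{R(\infty)=e_i\}$. There no $Y_k$ has a jump of size $1$, because $\Lambda_i(\{1\})=0$ and the vertices are absorbing. Let $\cE$ denote the stochastic exponential. Variation of constants gives
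\begin{equation}\label{lower}
R_j(t)=\cE(H)_t\Big(r_j+\int_0^t\frac{dJ}{\cE(H)}\Big)\ge r_j\,e^{(s_j-d_j)t}\prod_k\cE(-Y_k)_t .
\end{equation}
Since $\gamma_i<\infty$,
\[
\log\cE(-Y_i)_t=W(t)-(s_i+\gamma_i)\int_0^tR_i ,
\]
where $W$ is a local martingale with no positive jumps.

Let $k\ne i$. If $s_k=s_i$ and $\Lambda_k=0$, then $\log\cE(-Y_k)_t=-s_i\int_0^tR_k$. Otherwise $\int_0^\infty R_k<\infty$ on $A$, by \eqref{integr}. Then $Y_k$ converges and has finite quadratic variation, so $\log\cE(-Y_k)$ converges. In both cases $\log\cE(-Y_k)_t+s_i\int_0^tR_k$ stays bounded on $A$. So \eqref{lower} gives, with a finite random constant $\zeta$,
\[
\log R_j(t)\ge(s_j-d_j-s_i-\gamma_i)t+W(t)-\zeta\ge W(t)-\zeta .
\]
Thus $W(t)\to-\infty$ on $A$. However, $W$ converges a.s.\ on the event that it is bounded above, because $n-W$, stopped when $W$ first exceeds $n$, is a nonnegative local martingale. Hence $\p(A)=0$.

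\emph{Step 3: a viable type comes close to fixation.} Let type $i$ be viable and $0<\eta<1$. For $n\ge2$ and $r_i>0$,
\[
\frac{\cL r_i^n}{nr_i^n}\ge\sum_{j\ne i}r_j\Big(s_i-s_j+\int\frac{(1-u)^n-1+nu}{nu^2}\Lambda_j(du)\Big)+\frac{n-1}2(1-r_i)^2|\Lambda_i| .
\]
The integrals are nonnegative and increase to $d_j$ as $n\to\infty$. If $\Lambda_i\ne0$, the last term makes the right side positive on $\{r_i\le1-\eta\}$ for large $n$. If $\Lambda_i=0$, then $\gamma_i=0$ and \eqref{viable} gives the same conclusion. So $R_i^n$ is a submartingale until $R_i$ exceeds $1-\eta$. If this happened with probability zero, Step 1 would give $R_i\to0$, contradicting $\E[R_i(t)^n]\ge r_i^n$. Hence $R_i$ exceeds $1-\eta$ with positive probability.

\emph{Step 4: a viable type can win.} By Remark \ref{limittrap} in Appendix \ref{AppC}, the function $V$ of Lemma \ref{trap} also satisfies $\p(R(\infty)\ne e_i\mid\mathcal F_t)\le V(R(t))$, where $(\mathcal F_t)$ is the filtration of $R$. By Step 3 and right continuity, $\p(V(R(t))<1)>0$ for some $t$. This completes the proof of (i).

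\emph{Step 5: proof of (ii).} Let type $i$ be viable. For $t$ outside a countable set, the Markov property and Lemma \ref{trap} give
\[
\liminf_N\pi_i^N(r^N)\ge\lim_N\E\big[(1-V(X^N(t)))^+\big]=\E\big[(1-V(R(t)))^+\big].
\]
Letting $t\to\infty$, we get $\liminf\pi_i^N(r^N)\ge\p(R(\infty)=e_i)$. For the other types this holds by Step 2. Since $\sum_i\pi_i^N=1=\sum_i\p(R(\infty)=e_i)$, each $\pi_i^N(r^N)$ converges as stated. The last assertion follows from (i) and tightness. \qed

\medskip
For two types this gives an approximation that requires no convergence assumption. Let $h(x;s,\Lambda_1,\Lambda_2)$ be the probability that the $\Lambda$-AFP with $s_1-s_2=s$ and $R_1(0)=x$ converges to $e_1$. We index two-type states by their first coordinate.

\begin{corollary}\label{inv}
Let $K=2$ and $x\in(0,1)$. As $c\to0$, uniformly over $N$ and the two fecundity laws,
\[
\pi_1^N(\lfloor Nx\rfloor/N)-h\big(x;\log(w_1/w_2),\Lambda_1^N,\Lambda_2^N\big)\to0 .
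\]
\end{corollary}
\begin{proof}
Multiplying $\theta=(s,\Lambda_1,\Lambda_2)$ by a positive constant only changes the time scale, so it does not change $h$. We claim that $h$ is continuous at every $\theta\ne0$. Let $\theta_n\to\theta$. By Theorems \ref{univ} and \ref{win} there are models of sizes $N_n\uparrow\infty$, with $\eps\le1/n$, whose rescaled parameters are within $1/n$ of $\theta_n$ and whose fixation probabilities are within $1/n$ of $h(x;\theta_n)$. This sequence of models satisfies \eqref{C} with limit $\theta$, so $h(x;\theta_n)\to h(x;\theta)$.

Now take any sequence of models with $c\to0$, and let $\sigma=\log(w_1/w_2)$. We may pass to subsequences. If $\sigma\to0$, we may assume \eqref{C} with $\eps=c+|\sigma|$ and a limit $\theta\ne0$. Then both terms tend to $h(x;\theta)$. Otherwise we may assume by symmetry that $\inf\sigma>0$. Then the first term tends to $1$ by Theorem \ref{main}, and the second tends to $h(x;1,0,0)=1$.
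\end{proof}

\section{Explicit fixation probabilities: the example of power tails}\label{example}
In this section $K=2$. Let $Q^N(x)=\odds(\pi_1^N(x))/\odds(x)$ for $x\in\{1/N,\dots,1-1/N\}$.

\begin{proposition}\label{mobius}
Assume \eqref{C} and let $a>0$.
\begin{itemize}
\item[(i)] If $\psi_1(a\lambda)<a\psi_2(\lambda)$ for all $\lambda>0$, then $Q^N\ge a$ for large $N$. The same holds with both inequalities reversed.
\item[(ii)] If $\psi_1(a\lambda)=a\psi_2(\lambda)$ for all $\lambda>0$, and $\Lambda_1\ne0$, then $Q^N\to a$ uniformly in $x$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{Lg} with $\mathbf a=(a,1)$,
\[
\cL g_a(x)=x(1-x)\int_0^\infty\big[a\psi_2(\lambda)-\psi_1(a\lambda)\big]e^{-(ax+1-x)\lambda}d\lambda .
\]
In case (i) the integral is bounded away from zero for $x\in[0,1]$. Proposition \ref{gen} applies to both $g_{1,\mathbf a}$ and $g_{2,\mathbf a}=1-g_{1,\mathbf a}$, so its error is $o(\eps)x(1-x)$. Hence $g_a(R_1^N)$ is a submartingale for large $N$, or a supermartingale in the reversed case. For (ii), $k_\lambda(u)/\lambda$ is strictly increasing in $\lambda$, and therefore so is $\psi_1(\lambda)/\lambda$. Thus (i) applies to every $a'<a$, and its reversed form applies to every $a'>a$.
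\end{proof}

If $\Lambda_1$ and $\Lambda_2$ are both Lebesgue measure, then $\psi_i(\lambda)=\lambda\log\lambda+(\text{const}-s_i)\lambda$, and (ii) holds with $a=e^{s_1-s_2}$. This is the formula found by Hallatschek \cite{Hall}.

Now let the laws $\mu_i$ be fixed, with finite means $m_i$ and a finite moment of some negative order. Assume that each has one of two forms. Either it has a finite second moment $A_i$, and we put $\alpha_i=2$; or $\mu_i((y,\infty))\sim A_iy^{-\alpha_i}$ with $A_i>0$ and $1<\alpha_i<2$.

\begin{corollary}\label{power}
As $N\to\infty$, $Q^N\to a$ uniformly in $x$, where
\[
a=\begin{cases}\infty&\text{if }m_1>m_2,\text{ or if }m_1=m_2\text{ and }\alpha_1>\alpha_2,\\[2pt]
(A_2/A_1)^{1/(\alpha-1)}&\text{if }m_1=m_2\text{ and }\alpha_1=\alpha_2=\alpha.\end{cases}
\]
In particular, $N\pi_1^N(1/N)\to a$.
\end{corollary}
\begin{proof}
We know that $w_i\to m_i$ and $c\to0$, so Theorem \ref{main} settles the case $m_1>m_2$. Otherwise we may take $m_1=m_2=1$. Let $\alpha=\min_i\alpha_i$ and $\eps=N^{1-\alpha}$. Let $\hat\xi$ be a fecundity of type $i$ divided by $Nw_i$. For continuous $F$ with $|F(y)|\le C(y\wedge y^2)$ and $F(y)/y^2\to\ell$ as $y\to0$,
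\[
N^{\alpha_i}\E[F(\hat\xi)]\to
\begin{cases}A_i\ell&\text{if }\alpha_i=2,\\ \alpha_iA_i\int_0^\infty F(y)y^{-1-\alpha_i}dy&\text{if }\alpha_i<2,\end{cases}
\]
by dominated convergence and by Karamata's theorem respectively. With Lemma \ref{same}, this gives the first half of \eqref{C}. For the second half, Proposition \ref{est}(iii) yields
\begin{equation}\label{wexp}
\frac1{w_i}=N\E[\hat\xi]=1-\frac1N+N\E\Big[\frac{\hat\xi^2}{1+\hat\xi}\Big]+O(c^2).
\end{equation}
The term $1/N$ is common to both types, so \eqref{C} holds with $s_i=-\lim N^\alpha\E[\hat\xi^2/(1+\hat\xi)]$. By \eqref{k},
\[
\psi_i(\lambda)=\lim_N N^\alpha\E\big[e^{-\lambda\hat\xi}-1+\lambda\hat\xi\big].
\]
This equals $0$ if $\alpha_i>\alpha$. If $\alpha_i=\alpha$, it equals $\kappa_\alpha A_i\lambda^\alpha$, where $\kappa_\alpha>0$ depends only on $\alpha$. Now apply Proposition \ref{mobius}.
\end{proof}

For $\alpha=2$ this is the formula predicted by the diffusion approximation \cite{G74,TS}.

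\section{Biological remarks}\label{bio}
\begin{enumerate}
\item \emph{Which mean.} In the classical theory, variation shared by a whole generation is averaged by the geometric mean \cite{G77}. Theorem \ref{main} shows that independent variation between individuals is averaged by the harmonic mean of the total fecundity. For a fixed law with mean $m$ and variance $v$, \eqref{wexp} gives $w=m-v/(Nm)+o(1/N)$, which is Gillespie's criterion. For a tail of index $\alpha\in(1,2)$ the penalty has the larger order $N^{1-\alpha}$.
\item \emph{Branching mechanisms.} By \eqref{two}, $h(x)-x$ has the sign of $s_1-s_2$. So \eqref{dict} ranks all CB processes at a given population size $z$, whether or not a moment dual exists.
\item \emph{Two ways to escape selection.} The threshold \eqref{viable} has two parts. The term $d_j$ is the part of the growth of the fitter type that comes from large families, which it is unlikely to produce while it is rare. The term $\gamma_i$ measures how the large families of the resident type dilute a rare competitor.
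\item \emph{Deme size.} Corollary \ref{demes} confirms, for general laws and local regulation, Gillespie's claim that the deme size matters and the total population size does not. If the type with the larger $w$ has the required margin and is initially common in many demes, it survives with high probability. This holds even against a type with infinite mean fecundity.
\end{enumerate}
We have not treated immigration, fixation times, or uniqueness for \eqref{sde} with three or more types.

\appendix
\section{Proof of Lemma \ref{oddslem}}\label{AppA}
We keep the notation of the proof of Lemma \ref{drift}, and write $x=r_1$ and $\varphi=\varphi_1$. The constants below do not depend on $C_1$, so we may assume that $ca$ is small.

\emph{Step 1.} By Proposition \ref{est}(ii), the tangent to $\varphi_j$ at $1$ gives $\varphi_j(\lambda)\le C_2c+(1+C_2c)\lambda$ with a universal $C_2$. Put
\[
y=(1+C_2c)e^{-\bar\sigma}(1-x)/a,\qquad q=x+y .
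\]
Then $y\ge(1-x)/(ea)$ and $1/(ea)\le q\le2$. As in \eqref{jensen},
\[
\E_r[g_a(P_1)]=\int_0^\infty x\varphi'(\lambda)e^{-x\varphi(\lambda)-\sum_{j\ne1}r_j\Phi_j(\lambda/a)}d\lambda\ge e^{-C_2c(1-x)}I,
\qquad I=\int_0^\infty x\varphi'e^{-x\varphi-y\lambda}d\lambda .
\]
Let $J=\int_0^\infty e^{-x\varphi-y\lambda}d\lambda$ and $D=\int_0^\infty(1-\varphi')e^{-x\varphi-y\lambda}d\lambda$. Then $I+yJ=1$ and $I=x(J-D)$, so $I=(x/q)(1-yD)$.

\emph{Step 2.} We show that $D\le Cca/q$. By Proposition \ref{est}(ii), $1-\varphi'(\lambda)\le\min\{1,Cc(1+\lambda)\}$. Moreover $\varphi(\lambda)\ge\lambda/2-1$ on $[0,M]$, where now $M=1/(C_3c)$ with a universal $C_3$. The contribution of $[0,M]$ to $D$ is therefore at most
\[
Cc\int_0^\infty(1+\lambda)e^{-q\lambda/2}d\lambda\le Cc/q^2\le Cca/q .
\]
If $x\le3/4$, the rest is at most $y^{-1}e^{-x\varphi(M)-yM}\le Cae^{-qM/2}\le Cca/q$. If $x>3/4$, it is at most $Ce^{-\varphi(M)/8}\le Cc$ by Proposition \ref{est}(i).

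\emph{Step 3.} For $0\le\kappa\le1$, the function $F_\kappa(t)=t-\kappa t(1-t)$ is convex and increasing on $[0,1]$, and $\odds(F_\kappa(t))\ge(1-\kappa)\odds(t)$. Let $m=x/q$. Then $1-m=y/q$ and $1-x\le2ea(1-m)$. So Steps 1 and 2 give
\[
\E_r[g_a(P_1)]\ge F_{Cca}(m),\qquad\text{where}\quad\odds(m)=\frac{e^{\bar\sigma}}{1+C_2c}\odds(g_a(x)).
\]

\emph{Step 4.} For $t,p\in[0,1]$ we have
\[
g_a(t)=g_a(p)+g_a'(p)(t-p)-\frac{a(a-1)(t-p)^2}{(1+(a-1)p)^2(1+(a-1)t)} .
\]
Given $P$, the variable $R_1'$ has mean $P_1$ and variance $P_1(1-P_1)/N$. As $1/N\le c$, it follows that $\E[g_a(R_1')\mid P]\ge F_{ca}(g_a(P_1))$. By Jensen's inequality, $\E_r[g_a(R_1')]\ge F_{ca}(F_{Cca}(m))$. Taking odds proves the lemma. \qed

\section{Proof of Proposition \ref{gen}}\label{AppB}
Let $\cG$ be the Wright--Fisher generator, that is, the operator $\cL$ with all $s_j=0$ and all $\Lambda_j$ equal to the unit mass at $0$. The number $q=\mathbf a\cdot r$ is bounded away from $0$ and $\infty$. All estimates below are uniform in $r$.

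(i) Since $g(P)=a_iS_i/\sum_ja_jS_j$,
\[
\E_r[g(P)]=r_i\int_0^\infty a_i\big(1+\delta_i'(a_i\lambda)\big)\exp\Big(-q\lambda-\sum_jr_j\delta_j(a_j\lambda)\Big)d\lambda .
\]
For $\lambda>\eps^{-1/2}$ the integrand is at most $C\sum_je^{-\Phi_j(a_j\lambda)}$. By Proposition \ref{est}, this range contributes $O(\eps^2)$ to the integral. For $\lambda\le\eps^{-1/2}$ we linearize the exponential as in \eqref{cut}. The terms of second order in $\delta$ and $\delta'$ contribute $O(\eps^2)$, by Proposition \ref{est}(ii). Integrating the term in $\delta_i'$ by parts, we obtain
\[
\E_r[g(P)]=g(r)+r_i\sum_jr_j\int_0^\infty\big[a_j\delta_i(a_i\lambda)-a_i\delta_j(a_j\lambda)\big]e^{-q\lambda}d\lambda+O(\eps^2)r_i .
\]
The remainder in \eqref{expand} is at most $C\eps(1+\lambda^2)$. By dominated convergence and Lemma \ref{Lg},
\begin{equation}\label{pool}
\E_r[g(P)]=g(r)+\eps\cL g(r)-N^{-1}\cG g(r)+o(\eps)r_i .
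\end{equation}
The functions $1/(\mathbf a\cdot r)$ include the constant $1$ and span a dense subspace of $\mathcal C(\Delta)$. So \eqref{pool} implies that
\begin{equation}\label{weak}
\E_r[P_i\chi(P)]=r_i(\chi(r)+o(1))\qquad\text{for every }\chi\in\mathcal C(\Delta).
\end{equation}

(ii) Write $g(r)=r_i\chi(r)$ with $\chi$ smooth. By size-biasing,
\[
\E[g(R')\mid P]=P_i\,\E\big[\chi\big((e_i+Z)/N\big)\mid P\big],
\]
where $Z$ is multinomial with parameters $N-1$ and $P$. A Taylor expansion, together with the identity $\cG g=r_i\big(\cG\chi+(e_i-r)\cdot\nabla\chi\big)$, gives
\[
\E[g(R')\mid P]=g(P)+N^{-1}\cG g(P)+O(N^{-3/2})P_i .
\]
Take expectations and use \eqref{pool}, \eqref{weak} and $1/N=O(\eps)$. The two terms in $\cG$ cancel, which proves the proposition. \qed

\section{Proof of Lemma \ref{trap}}\label{AppC}
For each $j\ne i$ we construct a continuous nondecreasing function $f_j$ on $[0,1]$, vanishing only at $0$, such that for small $\eta>0$ and large $N$,
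\begin{equation}\label{super}
\E_r[f_j(R_j')]\le f_j(r_j)\qquad\text{whenever }r_i>1-\eta .
\end{equation}
Then let $V$ be a multiple of $\sum_{j\ne i}f_j(r_j)$ with $V\ge1$ on $\{r_i\le1-\eta\}$. The process $V(R^N)$ is a supermartingale until the chain enters that set, which it must do if type $i$ loses. This gives the lemma.

\emph{Case 1: $d_j=\infty$.} Take $f_j=g_a$. By Lemma \ref{Lg}, $r_j^{-1}\cL g_a(r_j)$ extends continuously to $\Delta$, and its value at $e_i$ is
\[
\int_0^\infty\big[a\psi_i(\lambda)-\psi_j(a\lambda)\big]e^{-\lambda}d\lambda=a\Big(s_j-s_i-\int\frac{a-1}{1+(a-1)u}\,\Lambda_j(du)\Big).
\]
The last integral increases to $d_j$ as $a\to\infty$, so this value is negative for large $a$. Now \eqref{super} follows from Proposition \ref{gen}.

\emph{Case 2: $d_j<\infty$.} For $b,\beta\in(0,1)$ put
\begin{gather*}
t_b=s_j+\int_{[0,b]}\frac{\Lambda_j(du)}{1-u}-\int_{(b,1]}\frac{\Lambda_j(du)}{u},\\
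\Psi(\beta)=\frac1{\Gamma(\beta)}\int_0^\infty\lambda^{\beta-1}e^{-\lambda}\psi_i(\lambda)\,d\lambda=-\beta s_i+\int\frac{(1-u)^\beta-1+\beta u}{u^2}\Lambda_i(du).
\end{gather*}
As $b,\beta\downarrow0$, we have $t_b\to s_j-d_j$ and, by monotone convergence, $\Psi(\beta)/\beta\to-s_i-\gamma_i$. By \eqref{viable} we can fix $\beta<1/2$, and $b$ with $\Lambda_j(\{b\})=0$, such that $\beta t_b+\Psi(\beta)<0$. Take
\[
f_j(x)=\min\{\odds(x),1/3\}^\beta .
\]
The function $\odds^\beta$ is concave on $[0,(1-\beta)/2]\supset[0,1/4]$, so $f_j$ is concave. Hence $\E_r[f_j(R_j')]\le\E_r[f_j(P_j)]$.

Let $\eta\le1/4$, $r_i>1-\eta$ and $r_j>0$. Call a fecundity $\xi$ of type $j$ \emph{large} if $U=\xi/(Nw_j+\xi)$ exceeds $b$. Let $B$ be the event that some fecundity of type $j$ is large. Let $A$ be the sum of those that are not large, and let $Z=\sum_{k\ne j}S_k$. Then
\[
f_j(P_j)\le1_B+A^\beta Z^{-\beta},\qquad\p(B)\le r_j|\tilde\Lambda_j|/b^2\le C\eps r_j ,
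\]
and $A$ and $Z$ are independent. By Proposition \ref{est}(iii) and Lemma \ref{same},
\[
\frac{\E[A]}{r_j}=Nw_j\Big(N\E[U]+\int_{[0,b]}\frac{\tilde\Lambda_j(du)}{1-u}-\int_{(b,1]}\frac{\tilde\Lambda_j(du)}u\Big)=1-\frac1N+\eps t_b+o(\eps).
\]
Jensen's inequality gives $\E[A^\beta]\le r_j^\beta(1-\beta/N+\eps\beta t_b+o(\eps))$.

Next let $q=1-r_j\ge3/4$. We use $Z^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty\lambda^{\beta-1}e^{-\lambda Z}d\lambda$ and $\E[e^{-\lambda Z}]\le\sum_ke^{-3\Phi_k(\lambda)/4}$. Linearizing by \eqref{cut}, and then using \eqref{expand}, we get
\begin{align*}
\E[Z^{-\beta}]&=q^{-\beta}-\sum_{k\ne j}\frac{r_k}{\Gamma(\beta)}\int_0^\infty\lambda^{\beta-1}e^{-q\lambda}\delta_k(\lambda)\,d\lambda+O(\eps^2)\\
&=q^{-\beta}\Big(1+\eps\Psi(\beta)+\frac{\beta(1-\beta)}{2N}+O(\eps\eta)+o(\eps)\Big).
\end{align*}
The two terms in $1/N$ have a negative sum. Altogether, uniformly in $r$,
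\[
\E_r[f_j(R_j')]\le f_j(r_j)\Big(1+\eps\big(\beta t_b+\Psi(\beta)+C\eta^{1-\beta}+o(1)\big)\Big),
\]
where $C$ does not depend on $\eta$. This proves \eqref{super}. \qed

\begin{remark}\label{limittrap}
The same $V$ works for every solution $R$ with the given parameters. By Theorem \ref{univ}(ii), some sequence of models satisfies \eqref{C}. For this sequence we have $\eps^{-1}(\E_r[f(R')]-f(r))\to\cL f(r)$ uniformly, for every $f\in\mathcal C^2(\Delta)$. This follows from the density and the moment bounds in the proof of Theorem \ref{univ}(i).

In Case 2, take $f\le f_j(r_j)$ smooth and equal to $f_j(r_j)$ near a given point with $r_j>0$ and $r_i>1-\eta$. Then \eqref{super} gives $\cL f\le0$ at that point. Uniform approximation gives $\cL f_j(r_j)\le0$ there, and in Case 1 this inequality is immediate.

Apply It\^o's formula until $R_j\le\theta$, let $\theta\downarrow0$, and recall that $R_j$ stays at $0$ once it or its left limit reaches $0$. This shows that, from any time $t$ on, $V(R)$ is a supermartingale until $R_i\le1-\eta$. Since $R$ converges to a vertex, $\p(R(\infty)\ne e_i\mid\mathcal F_t)\le V(R(t))$.
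\end{remark}

\begin{thebibliography}{99}
\bibitem{BP} B. Bah and E. Pardoux. The $\Lambda$-lookdown model with selection. \emph{Stochastic Process. Appl.} 125 (2015), 1089--1126.
\bibitem{BBDP} M. Birkner, F. Boenkost, I. Dahmer and C. Pokalyuk. On the fixation probability of an advantageous allele in a population with skewed offspring distribution. arXiv:2310.09045.
\bibitem{BGPW} F. Boenkost, A. Gonz\'alez Casanova, C. Pokalyuk and A. Wakolbinger. Haldane's formula in Cannings models: the case of moderately weak selection. \emph{Electron. J. Probab.} 26 (2021).
\bibitem{CGP} M. E. Caballero, A. Gonz\'alez Casanova and J. L. P\'erez. The relative frequency between two continuous-state branching processes with immigration and their genealogy. arXiv:2010.00742.
\bibitem{CHV} F. Cordero, S. Hummel and G. V\'echambre. $\Lambda$-Wright--Fisher processes with general selection and opposing environmental effects: fixation and coexistence. arXiv:2112.10560.
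\bibitem{DEP} R. Der, C. Epstein and J. B. Plotkin. Dynamics of neutral and selected alleles when the offspring distribution is skewed. \emph{Genetics} 191 (2012), 1331--1344.
\bibitem{EGT} A. M. Etheridge, R. C. Griffiths and J. E. Taylor. A coalescent dual process in a Moran model with genic selection, and the lambda coalescent limit. \emph{Theor. Popul. Biol.} 78 (2010), 77--92.
\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{Foucart} C. Foucart. The impact of selection in the $\Lambda$-Wright--Fisher model. \emph{Electron. Commun. Probab.} 18 (2013); erratum, 19 (2014).
\bibitem{G74} J. H. Gillespie. Natural selection for within-generation variance in offspring number. \emph{Genetics} 76 (1974), 601--606.
\bibitem{G77} J. H. Gillespie. Natural selection for variances in offspring numbers: a new evolutionary principle. \emph{Amer. Nat.} 111 (1977), 1010--1014.
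\bibitem{GKP} A. Gonz\'alez Casanova, N. Kurt and J. L. P\'erez. The ancestral selection graph for a $\Lambda$-asymmetric Moran model. arXiv:2306.00130.
\bibitem{Grafen} A. Grafen. Developments of the Price equation and natural selection under uncertainty. \emph{Proc. R. Soc. Lond. B} 267 (2000), 1223--1227.
\bibitem{Griffiths} R. C. Griffiths. The $\Lambda$-Fleming--Viot process and a connection with Wright--Fisher diffusion. \emph{Adv. in Appl. Probab.} 46 (2014), 1009--1035.
\bibitem{Hall} O. Hallatschek. Selection-like biases emerge in population models with recurrent jackpot events. \emph{Genetics} 210 (2018), 1053--1073.
\bibitem{HM} T. Huillet and M. M\"ohle. Asymptotic genealogies for a class of generalized Wright--Fisher models. arXiv:2106.10939.
\bibitem{Kurtz} T. G. Kurtz. Equivalence of stochastic equations and martingale problems. In \emph{Stochastic Analysis 2010}, Springer, 2011, 113--130.
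\bibitem{NP} I. Nu\~nez and J. L. P\'erez. The frequency process in a non-neutral two-type continuous-state branching process with competition and its genealogy. arXiv:2406.04255.
\bibitem{Pitman} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999), 1870--1902.
\bibitem{Rice} S. H. Rice. A stochastic version of the Price equation reveals the interplay of deterministic and stochastic processes in evolution. \emph{BMC Evol. Biol.} 8 (2008), 262.
\bibitem{Sagitov} S. Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36 (1999), 1116--1125.
\bibitem{Schw} J. Schweinsberg. Coalescent processes obtained from supercritical Galton--Watson processes. \emph{Stochastic Process. Appl.} 106 (2003), 107--139.
\bibitem{SP} M. Shpak and S. R. Proulx. The role of life cycle and migration in selection for variance in offspring number. \emph{Bull. Math. Biol.} 69 (2007), 837--860.
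\bibitem{Taylor} J. E. Taylor. The genealogical consequences of fecundity variance polymorphism. \emph{Genetics} 182 (2009), 813--837.
\bibitem{TS} O. Turkia and N. M. Shnerb. Asymmetric variability: the impact of uneven stochasticity on competitive dynamics. arXiv:2501.03682.
\end{thebibliography}

\end{document}
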